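\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\scx}[2]{\langle #1|#2\rangle}
\newcommand{\Imag}{\mathop{\rm Im}}
\newcommand{\Real}{\mathop{\rm Re}}

\begin{document}

\title{\Large\bf Exact criterion for the imprint of CP violation\\
in two and three flavor neutrino oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the adiabatic approximation, a CP violating phase can affect two
flavor oscillations if it varies along the path. We drop this approximation and
determine which media show such an imprint at a fixed baseline. For two flavors
in matter of uniform composition, with arbitrary non-standard interactions and
any bounded density profile, the CP asymmetry vanishes on an interval of
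energies if and only if a Jarlskog type invariant vanishes, or the profile is
mirror symmetric, or the two flavor diagonal elements of the Hamiltonian
coincide. For three flavors with standard interactions and the measured masses
and mixing angles, the asymmetry of $\nu_\mu$ or $\nu_\tau$ survival vanishes on
an interval if and only if the Jarlskog invariant is zero or the profile is
symmetric. Both results rest on an explicit two-sided bound on the energy
integral of the squared asymmetry. Uniform composition cannot be omitted from
the two flavor result: we construct an asymmetric medium with a varying CP phase
which leaves no imprint at any energy. We also find that constant complex
couplings suffice to make the Pancharatnam phase geometric.
\end{abstract}

\centerline{Pacs numbers: 03.65.Vf, 14.60.Pq}
\centerline{Keywords: neutrino oscillations, CP violation, matter effects,
geometric phases}

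\section{Introduction}
\label{intro}

Since the work of Wolfenstein~\cite{wolf}, it has been understood that neutrino
oscillations carry information about the medium as well as about masses and
mixing. The two kinds of information meet in the survival probability. In vacuum
or at constant density this probability is blind to the sign of every CP
violating (CPV) phase. With two flavors, all the other probabilities follow from
it by unitarity and are equally blind.

Mehta gave this fact a geometric form. In the CP conserving case, the cross term
of the two flavor probability carries a Pancharatnam phase~\cite{panch} equal to
$0$ or $\pi$~\cite{mehta1}. In Ref.~\cite{mehta2} it was argued that, under
adiabatic evolution, the phase departs from these values if and only if the CPV
phase of the Hamiltonian varies with distance. The probabilities of two CP
partners can then differ. The same work assigned ordinary matter with
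non-standard interactions (NSI) to the class with no imprint, and called for a
three flavor study. Geometric phases have also been examined for three
flavors~\cite{naumov}, for neutrino backgrounds~\cite{johns} and for layered
matter with and without NSI~\cite{razzaghi}.

Beyond the adiabatic limit, the known exact statements say when the imprint is
absent. CP conjugation is equivalent to time reversal, which reverses the
density profile, so survival probabilities in a mirror symmetric medium are CP
even~\cite{ahlo,ykt}. Bitter, de Gouv\^ea and Kelly~\cite{bitter} noted that two
flavor T violation needs both a complex NSI coupling and an asymmetric profile,
and exhibited it numerically for two layers. Barenboim, Parke and S\'anchez
Vargas~\cite{bps} recently treated three flavor disappearance in detail. They
state that the T asymmetry vanishes only for a symmetric profile or a zero
Jarlskog invariant, and support this with the general dependence on the Dirac
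phase and with examples. To our knowledge no proof of such a converse has been
given for arbitrary profiles, for either two or three flavors. The difficulty is
that the contributions of different parts of the path might cancel at every
energy. We shall see that in some media they do.

Our aim is to prove the converse. We bound the energy integral of the squared CP
asymmetry, from above and below, by the integral of the squared antisymmetric
part of the density. Neither adiabaticity nor weak matter effects are assumed,
and the density may be discontinuous. The bound leads to a complete
classification for two flavors in matter of uniform composition, and to the
statement of Ref.~\cite{bps} for every bounded profile.

Two ideas are borrowed from inverse spectral theory. For Sturm--Liouville
operators it is classical that a symmetry of the transfer matrix forces the
potential to be even~\cite{yurko}. Reading a potential from the edge of a
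Fourier spectrum is the mechanism of the local Borg--Marchenko
theorems~\cite{simon,sakh}. Those results take complex amplitudes as data,
whereas we have only the difference of two probabilities. The derivation below
does not rely on them.

We fix the Hamiltonian and the observable in Sec.~\ref{sec2} and derive the
bound in Sec.~\ref{sec3}. In Sec.~\ref{sec4} we apply it to two and three
flavors and construct a medium which hides its CPV phase. The connection with
the Pancharatnam phase is made in Sec.~\ref{sec5}, and Sec.~\ref{concl} contains
our conclusions.

\section{Hamiltonian for neutrinos in matter}
\label{sec2}

We consider the coherent evolution of $N$ flavors from $x=0$ to $x=L$ under
\begin{equation}
H(x)=\lambda M+n(x)V,\qquad \lambda=\frac1{2E}.
\label{ham}
\end{equation}
The mass-squared matrix $M$ has distinct eigenvalues $\mu_1<\dots<\mu_N$. The
profile $n=\sqrt2G_Fn_e$ is any measurable function with $0\le n\le n_{\max}$,
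and $V$ is a constant hermitian matrix. For standard interactions among three
active flavors, $V=\ket{\nu_e}\bra{\nu_e}$. With NSI, $V$ is constant if the
composition is uniform, which in neutral matter means a fixed ratio of neutrons
to electrons.

Let $S(x_2,x_1)$ be the evolution operator and $S=S(L,0)$. As in
Ref.~\cite{mehta2}, CP acts as $H\to H^*=H^T$ in the flavor basis. Our
observable is
\begin{equation}
\A(\lambda)=P_{\alpha\alpha}[H]-P_{\alpha\alpha}[H^*].
\label{asym}
\end{equation}
Transposition reverses the order of the factors in $S$. Hence $H^*(x)$ and
$H(L-x)$ give the same survival amplitudes, and $\A$ is also the change in
$P_{\alpha\alpha}$ when source and detector are exchanged. This is the proper T
(or CP) asymmetry of Refs.~\cite{bitter,bps}. We let $\lambda$ range over the
real line. Negative values describe antineutrinos in the same matter, because
their Hamiltonian $\lambda M^*-nV^*$ equals $-(-\lambda M+nV)^*$.

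We assume that the phases of the mass eigenstates can be chosen so that $V$ is
real in the mass basis. This is always possible for two flavors, where there is
one off-diagonal element. It is also possible for $V=\ket{\nu_e}\bra{\nu_e}$, by
making the $U_{ej}$ real. We work in this basis from now on. The Hamiltonian is
then real and symmetric, and all CPV phases sit in the flavor vector
$f_j=\scx{\nu_j}{\nu_\alpha}$. Reversing the profile turns $S$ into $S^T$, so
\begin{equation}
\A=|G|^2-|\bar G|^2,\qquad G=f^\dagger Sf,\qquad \bar G=f^\dagger S^Tf .
\label{GG}
\end{equation}
The strength of CP violation is measured by the rephasing invariants
\begin{equation}
J_{jk}=\Imag\,(f_j^*V_{jk}f_k)=-J_{kj}.
\end{equation}

For two flavors $\nu_e,\nu_y$, with $\alpha=e$, mixing angle $\theta$ and NSI
coupling $V_{ey}=\epsilon_{ey}$, one finds
\begin{equation}
J\equiv J_{12}=\tfrac12\sin2\theta\,\Imag\epsilon_{ey},\qquad
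|f_1|^2-|f_2|^2=\cos2\theta .
\label{J2}
\end{equation}
For three flavors with standard interactions,
$J_{jk}=\Imag(U_{\alpha j}U_{ej}^*U_{ek}U_{\alpha k}^*)$. This vanishes for
$\alpha=e$. For $\alpha=\mu,\tau$ and $j\ne k$ it equals $\pm J$, where $J$ is
now the Jarlskog invariant~\cite{jarlskog}.

Finally, we put $\ell=L/2$ and split the profile into symmetric and
antisymmetric parts,
\begin{equation}
n_{s,a}(x)=\tfrac12\,[\,n(x)\pm n(L-x)\,],\qquad
\|n_a\|^2=\int_0^\ell n_a^2\,dx .
\end{equation}
A profile is called symmetric if $n_a=0$ almost everywhere.

\section{CPV phases and the exact survival probability}
\label{sec3}

We first write $\A$ as an integral over $n_a$. We then show that its fastest
oscillations in $\lambda$ see only the values of $n_a$ near the ends of the
path, so that $n_a$ can be recovered by working inwards. Throughout this section
$f$ may be any unit vector.

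\paragraph{An exact representation.}
For $0\le x\le\ell$ let $Z(x)=S(L-x,x)$ describe the central part of the path,
and let $H_s=\lambda M+n_sV$. Then
\[
Z'=iH(L-x)Z+iZH(x)=i\{H_s,Z\}-in_a[V,Z].
\]
Since $H_s$ and $V$ are symmetric matrices, subtracting the transpose gives
\[
(Z-Z^T)'=i\{H_s,Z-Z^T\}-in_aB,\qquad B\equiv[V,Z+Z^T].
\]
Define $Y$ by $Y'=-iH_sY$ and $Y(0)=1$. The derivative of $Y^T(Z-Z^T)Y$ is
$-in_aY^TBY$. Using $Z(0)=S$ and $Z(\ell)=1$, we obtain
\begin{equation}
S-S^T=i\int_0^\ell n_a(x)\,Y^TBY\,dx .
\label{master}
\end{equation}
The matrix $B$ is antisymmetric, so only $2\times2$ minors of $Y$ enter. Indeed,
$G-\bar G=\int_0^\ell n_aK\,dx$ with
\begin{equation}
K(x,\lambda)=-2\sum_{j<k}\Imag(f_j^*f_k)\sum_{p<q}B_{pq}\,
(Y_{pj}Y_{qk}-Y_{qj}Y_{pk}).
\label{K}
\end{equation}
With $F=G+\bar G$, Eq.~(\ref{GG}) becomes
\begin{equation}
\A(\lambda)=\int_0^\ell n_a(x)\,\mathcal K(x,\lambda)\,dx,\qquad
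\mathcal K=\tfrac12\,(KF^*+K^*F).
\label{Aint}
\end{equation}

\paragraph{Fourier content of the amplitudes.}
All the functions of $\lambda$ that we meet have the form
\[
\sum_rc_r\,e^{-i\lambda t_r}+\int k(t)\,e^{-i\lambda t}\,dt ,
\]
with a finite sum and a bounded, compactly supported $k$. We call the terms of
the sum {\it lines} and $k$ the {\it continuum}. The {\it spectrum} consists of
the $t_r$ and the support of $k$. The {\it weight} is $w=\sum|c_r|+\int|k|$ and
the {\it height} is $h=\sup|k|$. In a product of two such functions the spectra
add, and lines arise only from products of lines. The product has weight at most
$w_1w_2$ and height at most $h_1w_2+w_1h_2$. Complex conjugation reflects the
spectrum.

We shall need the constants
\begin{align}
g&=\min_{j\ne k}|\mu_j-\mu_k|, &
\gamma&=\min(\mu_2-\mu_1,\ \mu_N-\mu_{N-1}), &
v&=\max_{j,k}|V_{jk}|,\nonumber\\
b&=\sum_{j<k}|\Imag(f_j^*f_k)|, &
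\zeta&=n_{\max}\max_k\sum_{j\ne k}|V_{jk}|, &
T&=(\mu_N-\mu_1)L .
\label{const}
\end{align}

Consider evolution over a stretch of length $X$, and expand it in the
off-diagonal part of $V$. The Dyson series is a sum over histories $j(x)$ of the
mass index, with jumps at $x_1<\dots<x_p$. A history contributes a factor
$-in(x_r)V_{jj'}$ for each jump, and the phase
\[
\exp\Big(-i\lambda t-i\int n\,V_{j(x)j(x)}\,dx\Big),\qquad
t=\int\mu_{j(x)}\,dx\in[\mu_1X,\mu_NX].
\]
The histories without jumps give one line in each diagonal element. For $p\ge1$
we have $|\partial t/\partial x_1|\ge g$, so we may use $t$ as an integration
variable in place of $x_1$. Summed over a row or a column, the histories with $p$
jumps give a continuum of weight at most $(\zeta X)^p/p!$ and height at most
$g^{-1}\zeta^pX^{p-1}/(p-1)!$. Thus, along any row or column of the evolution
operator,
\begin{equation}
\sum w\le e^{\zeta X},\qquad \sum h\le\frac\zeta g\,e^{\zeta X}.
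\label{wh}
\end{equation}

The minors in Eq.~(\ref{K}) are the matrix elements of $Y\otimes Y$ on
antisymmetric pairs. They evolve under $H_s\otimes1+1\otimes H_s$, whose mass
term has the eigenvalues $\mu_j+\mu_k$ with $j<k$. Each jump changes one index,
and therefore changes this eigenvalue by at least $g$. The same expansion
applies, with $X=x$ and with $2\zeta$ in place of $\zeta$. Because $j\ne k$, the
spectrum of every minor lies in
\[
[\,(\mu_1+\mu_2)x,\ (\mu_{N-1}+\mu_N)x\,].
\]
The spectrum of $B$ lies in $[\mu_1(L-2x),\mu_N(L-2x)]$. Hence that of $K$ lies
in $[\mu_1L+\gamma x,\ \mu_NL-\gamma x]$. Since $F$ has its spectrum in
$[\mu_1L,\mu_NL]$, we conclude that
\begin{equation}
\text{spectrum of }\mathcal K(x,\cdot)\ \subset\ [-T+\gamma x,\ T-\gamma x].
\label{cone}
\end{equation}
The deeper a point lies inside the medium, the further its contribution stays
from the edges $\pm T$.

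The sizes follow from Eq.~(\ref{wh}) and the product rule. For the functions
listed below, the weight is at most $w_*$ and the height is at most
$m_*(\zeta/g)w_*$:
\[
\begin{array}{c|ccccc}
 & B_{pq} & \text{a column of minors} & K & F & \mathcal K\\ \hline
w_* & 4ve^{\zeta(L-2x)} & e^{2\zeta x} & 8bve^{\zeta L} & 2e^{\zeta L}
 & 16bve^{2\zeta L}\\
m_* & 1 & 2 & 3 & 1 & 4
\end{array}
\]
For $F$ we used $|f_jf_k|\le(|f_j|^2+|f_k|^2)/2$. In particular, the continuum
of $\mathcal K$ is bounded by
\begin{equation}
C=64\,bv\,\frac\zeta g\,e^{2\zeta L}.
\label{C}
\end{equation}

The lines can be written down explicitly. Let
\[
\Gamma=\int_0^Ln\,dx,\qquad \rho(x)=\int_0^xn_s\,dx',\qquad
\Phi_j=e^{-i\lambda\mu_jL-iV_{jj}\Gamma}.
\]
The line of $Z_{jj}$ is
$Z_j=e^{-i\lambda\mu_j(L-2x)-iV_{jj}(\Gamma-2\rho)}$, and the lines of $B_{jk}$
are $2V_{jk}(Z_k-Z_j)$. Only the minors with $(p,q)=(j,k)$ contain a line,
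namely $e^{-i\lambda(\mu_j+\mu_k)x-i(V_{jj}+V_{kk})\rho}$. The lines of $F$ are
$2\sum_m|f_m|^2\Phi_m$. Therefore
\begin{equation}
\mathcal K_{\rm lines}=4\sum_m\sum_{j\ne k}|f_m|^2J_{jk}\,\Phi_j\Phi_m^*\,
e^{-i\lambda(\mu_k-\mu_j)x-i(V_{kk}-V_{jj})\rho(x)}+{\rm c.c.}
\label{lines}
\end{equation}
Every line moves with $x$ at a non-zero rate, so the integration in
Eq.~(\ref{Aint}) spreads it into a bounded function of $t$. It follows that
\begin{equation}
\A(\lambda)=\int_{-T}^Ta(t)\,e^{-i\lambda t}\,dt,\qquad a(-t)=a(t)^*,
\label{FT}
\end{equation}
with $a$ bounded. Thus $\A$ extends to an entire function of $\lambda$. Either
it vanishes identically, or it has finitely many zeros above any given energy
$E_{\min}>0$.

\paragraph{The edge of the spectrum.}
Write $t=-T+\tau$ and consider the window $0<\tau<\gamma\ell$. The line
displayed in Eq.~(\ref{lines}) and its conjugate sit respectively at
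\begin{align*}
\tau&=(\mu_N-\mu_m)L+(\mu_j-\mu_1)(L-x)+(\mu_k-\mu_1)x,\\
\tau&=(\mu_m-\mu_1)L+(\mu_N-\mu_j)(L-x)+(\mu_N-\mu_k)x .
\end{align*}
All terms are non-negative and $L-x\ge\ell$. So the first line enters the window
only if $(m,j)=(N,1)$, and the second only if $(m,j)=(1,N)$. The first with
$k=N$ and the second with $k=1$ have the same position and the same phase
factor, and we combine them. Each surviving line then sits at $\tau=\Delta_rx$,
with a coefficient equal to $4c_r$ times a phase, where
\begin{equation}
(\Delta_r,\ c_r)=
\begin{cases}
(\mu_k-\mu_1,\ \ |f_N|^2J_{1k}), & 1<k<N,\\
(\mu_N-\mu_k,\ \ |f_1|^2J_{Nk}), & 1<k<N,\\
(\mu_N-\mu_1,\ \ (|f_N|^2-|f_1|^2)J_{1N}). &
\end{cases}
\label{list}
\end{equation}
The smallest of the $\Delta_r$ is $\gamma$. We label an entry with this value by
$r=0$.

By Eq.~(\ref{cone}), the continuum at $\tau=\gamma x$ receives contributions
only from points $x'\le x$. For almost every $x\in(0,\ell)$ we therefore have
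\begin{equation}
a(\gamma x-T)=\sum_r\frac{4c_r}{\Delta_r}\,e^{i\phi_r(x)}\,
n_a\Big(\frac{\gamma x}{\Delta_r}\Big)+R(x),\qquad
|R(x)|\le C\int_0^x|n_a|\,dx',
\label{volterra}
\end{equation}
with real phases $\phi_r$. This relation holds to all orders in the density. It
can be inverted when the term $r=0$ dominates, in the sense that
\begin{equation}
\kappa\equiv|c_0|-\sum_{r\ne0}|c_r|\sqrt{\gamma/\Delta_r}\ >\ 0 .
\label{kappa}
\end{equation}
This condition does not involve the profile or the baseline.

\paragraph{The bounds.}
For $\eta>0$ define $\|\psi\|_\eta^2=\int_0^\ell|\psi|^2e^{-2\eta x}dx$. A change
of variable, and Young's convolution inequality, give respectively
\[
\|n_a(s\,\cdot)\|_\eta\le s^{-1/2}\|n_a\|_\eta\quad(0<s\le1),\qquad
\|R\|_\eta\le\frac C\eta\,\|n_a\|_\eta .
\]
The triangle inequality in Eq.~(\ref{volterra}) then yields
\[
\|a(\gamma\,\cdot-T)\|_\eta\ge
\Big(\frac{4\kappa}\gamma-\frac C\eta\Big)\|n_a\|_\eta .
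\]
We choose
\begin{equation}
\eta=\frac{C\gamma}{2\kappa}
=\frac{32\,\gamma\,bv\,\zeta}{g\,\kappa}\,e^{2\zeta L},
\label{eta}
\end{equation}
so that the bracket equals $2\kappa/\gamma$. The window lies in $t<0$, and its
mirror image contributes equally to $\int|a|^2dt$. Plancherel's theorem gives
\[
\int\A^2d\lambda=2\pi\int|a|^2dt
\ \ge\ 4\pi\gamma\,\|a(\gamma\,\cdot-T)\|_\eta^2
\ \ge\ \frac{16\pi\kappa^2}\gamma\,e^{-\eta L}\,\|n_a\|^2 .
\]

For an upper bound, note that each line in Eq.~(\ref{lines}) contributes to $a$
a function of $L^2$ norm $4|f_m|^2|J_{jk}|\,|\mu_k-\mu_j|^{-1/2}\|n_a\|$.
Together with their conjugates, these add up to at most $16bvg^{-1/2}\|n_a\|$.
The continuum of $\mathcal K(x,\cdot)$ has $L^2$ norm at most
$\sqrt{wh}\le32bv\sqrt{\zeta/g}\,e^{2\zeta L}$, and
$\int_0^\ell|n_a|\,dx\le\sqrt\ell\,\|n_a\|$.

We have thus arrived at our central result.

\medskip\noindent
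{\it Let $H$ have the form (\ref{ham}), with $V$ real in the mass basis, and let
$\kappa>0$. Then, for every baseline and every bounded profile,}
\begin{equation}
\frac{16\pi\kappa^2}\gamma\,e^{-\eta L}\,\|n_a\|^2\ \le\
\int_{-\infty}^\infty\A^2\,d\lambda\ \le\
\frac{512\pi b^2v^2}g\Big(1+2\sqrt{\zeta\ell}\,e^{2\zeta L}\Big)^2\|n_a\|^2 .
\label{main}
\end{equation}
{\it In particular, $\A$ vanishes on an interval of energies if and only if the
profile is symmetric. For any other profile it is non-zero at all but finitely
many energies above any positive threshold.}

\section{The imprint for two and three flavors}
\label{sec4}

We now turn to three physical situations. In the first two, condition
(\ref{kappa}) can be checked directly. The third lies outside the class
(\ref{ham}).

\bigskip\noindent
\underline{\it (A). Two flavors, uniform composition:}
\smallskip

The list (\ref{list}) has a single entry, so $\kappa=|J\cos2\theta|$ and
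$g=\gamma=\Delta m^2$. For $\kappa\ne0$, Eqs.~(\ref{J2}), (\ref{eta}) and
(\ref{main}) give
\begin{equation}
\int\A^2d\lambda\ \ge\
\frac{\pi\sin^24\theta\,(\Imag\epsilon_{ey})^2}{\Delta m^2}\,
\exp\Big(-\frac{32\,v\,n_{\max}L\,e^{2\zeta L}}{|\cos2\theta|}\Big)\,\|n_a\|^2 .
\label{two}
\end{equation}

To treat the remaining parameters, remove the trace of $H$ and write
$S=s_0-i\,\mathbf s\cdot\boldsymbol\sigma$ in the mass basis. The $s_j$ are real
analytic functions of $\lambda$. The flavor state is a point $\mathbf p$ on the
Poincar\'e sphere, $ff^\dagger=(1+\mathbf p\cdot\boldsymbol\sigma)/2$, with
$p_3=\cos2\theta$ and $V_{12}\,p_2=2J$. Then
$|G|^2=s_0^2+(\mathbf p\cdot\mathbf s)^2$. Transposition changes the sign of
$s_2$ alone, and so the asymmetry factorizes:
\begin{equation}
\A=4\,p_2\,s_2\,(p_1s_1+p_3s_3).
\label{factor}
\end{equation}

If $J=0$, then either $p_2=0$, or $V_{12}=0$ and $S$ is diagonal. In both cases
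$\A\equiv0$. If the profile is symmetric, $\A\equiv0$ by Eq.~(\ref{master}).

There remains maximal mixing, $p_3=0$, with $J\ne0$. Here
$V_{ee}-V_{yy}=2V_{12}\,p_1$. If $V_{ee}=V_{yy}$, then $p_1=0$ and $\A\equiv0$
for every profile. (The Hamiltonian is then invariant under CP combined with the
exchange of the two flavors.) Suppose instead that $V_{ee}\ne V_{yy}$ and
$\A\equiv0$. Then $s_1s_2\equiv0$, and by analyticity one of the two factors
vanishes identically.

If $s_2\equiv0$, then $S=S^T$ and Eq.~(\ref{GG}) vanishes for every vector $f$.
Since $V_{12}\ne0$, we can choose an $f$ with $\kappa>0$. Equation (\ref{main})
then gives $n_a=0$.

If $s_1\equiv0$, then $S_{12}+S_{21}\equiv0$. Integrating the equation for the
second mass component gives
\[
S_{21}=-iV_{12}\int_0^Ln(L-x)\,
\exp\Big(-i\lambda\mu_2x-iV_{22}\int_{L-x}^Ln\Big)\,S_{11}(L-x,0)\,dx ,
\]
and $S_{12}$ is the same expression for the reversed profile. By the expansion
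of Sec.~\ref{sec3}, the integrand has one line, at $t=\mu_1L+\Delta m^2x$, and a
bounded continuum lying above that point. The phase of the line is that of
$-iV_{12}e^{-iV_{11}\Gamma}$, up to a term of order $\int_0^xn_s$. Hence, for
almost every $x\in(0,L)$, the Fourier transform of $S_{12}+S_{21}$ at this value
of $t$ is
\[
-\frac{iV_{12}}{\Delta m^2}\,e^{-iV_{11}\Gamma}
\Big[\,2n_s(x)+O\Big(\int_0^xn_s\Big)\Big],
\]
uniformly in $x$. Its vanishing implies $n_s(x)\le C'\int_0^xn_s$ for some
constant $C'$, so $n_s=0$ by Gr\"onwall's inequality. As $n\ge0$, the medium is
empty, and in particular symmetric. The classification is now complete.

\medskip\noindent
{\it For two flavors in matter of uniform composition, with any NSI and any
bounded profile, the probabilities of the CP partners agree on an interval of
energies if and only if at least one of the following holds:
\begin{itemize}
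\item[(i)] $\sin2\theta\,\Imag\epsilon_{ey}=0$;
\item[(ii)] the profile is symmetric;
\item[(iii)] $\cos2\theta=0$ and $V_{ee}=V_{yy}$.
\end{itemize}}

\bigskip\noindent
\underline{\it (B). Three flavors, standard interactions:}
\smallskip

Here the composition is immaterial, since only the electron density enters. Let
$\alpha=\mu$ or $\tau$, and use the conventional labels for the mass states. In
either ordering $\gamma=g=\Delta m^2_{21}$, and $\nu_3$ lies at one end of the
mass spectrum. Put $X_3=|U_{\alpha3}|^2$, and let $X'$ be the corresponding
quantity for the state at the other end ($\nu_1$ for normal and $\nu_2$ for
inverted ordering). The three coefficients in Eq.~(\ref{list}) have moduli
\[
|c_0|=|J|\,X_3,\qquad |J|\,X',\qquad |J|\,|X_3-X'| ,
\]
and the last two belong to the two large splittings. Suppose that
\begin{equation}
X_3\ge\frac13,\qquad
\frac{\Delta m^2_{21}}{\min(|\Delta m^2_{31}|,|\Delta m^2_{32}|)}\le\frac1{25}.
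\label{data}
\end{equation}
The measured values~\cite{nufit} satisfy both conditions with room to spare:
$|U_{\mu3}|^2$ and $|U_{\tau3}|^2$ lie between about $0.4$ and $0.6$, and the
ratio of splittings is about $0.03$. Since $X'\le1-X_3$, we have
$X'+|X_3-X'|\le\max(X_3,\,2-3X_3)$. Therefore
\[
\kappa\ \ge\ |J|\Big[X_3-\tfrac15\max(X_3,\,2-3X_3)\Big]\ \ge\ \tfrac2{15}\,|J| .
\]
For $J\ne0$, Eq.~(\ref{main}) applies. Moreover
$b=|J|\sum_{j<k}|U_{ej}U_{ek}|^{-1}$, so $\eta$ is bounded uniformly in the Dirac
phase, and both sides of Eq.~(\ref{main}) are of order $J^2\|n_a\|^2$. For $J=0$
the mixing matrix can be made real and $\A\equiv0$. We conclude as follows.

\medskip\noindent
{\it Under the conditions (\ref{data}), in either mass ordering and for every
bounded profile, the $\nu_\mu$ survival probability is unchanged on an interval
of energies by the exchange of source and detector if and only if $J=0$ or the
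profile is symmetric. The same holds for $\nu_\tau$.}

\bigskip\noindent
\underline{\it (C). Two flavors, varying composition:}
\smallskip

One might expect any asymmetric medium with a varying CPV phase to leave an
imprint. We show that this fails once the components of the potential may vary
independently. The construction is a Darboux transformation~\cite{matveev}, that
is, a matrix polynomial in the spectral parameter which intertwines two
Hamiltonians. We arrange for the two to be CP partners.

Take $0<\theta<\pi/4$, and use the mass basis reached from the flavor basis by a
real rotation. Then $\mathbf p=(\sin2\theta,0,\cos2\theta)$, and CP acts by
complex conjugation. Write
\[
H=(\omega+h_3)\sigma_3+h_1\sigma_1+h_2\sigma_2,\qquad
\omega=-\tfrac12\lambda\,\Delta m^2,
\]
where the potential $\mathbf h(x)$ is independent of energy. If a matrix $W$
satisfies $W'=-i(H^*W-WH)$, then
\begin{equation}
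S[H^*]\,W(0)=W(L)\,S[H].
\label{inter}
\end{equation}
For $W=w_0-i\,\mathbf w\cdot\boldsymbol\sigma$ the differential equation reads
\begin{align}
w_0'&=2h_2w_2,\qquad w_1'=-2(\omega+h_3)w_2,\qquad w_3'=2h_1w_2,\nonumber\\
w_2'&=2\,[\,(\omega+h_3)w_1-h_1w_3-h_2w_0\,].
\label{weq}
\end{align}
Fix $u_*>0$ and a real constant $d$, and set $\beta=u_*\cot2\theta$. In terms of
one function $u(x)$, choose
\begin{gather}
h_1=\frac{d\,(2u-u_*)}\beta,\qquad h_2=u,\qquad h_3=d,\label{cell}\\
w_0=\omega^2-\frac{u^2}2,\quad w_1=\omega u+d(u-u_*),\quad
w_2=-\frac{u'}2,\quad w_3=\beta\omega-\frac{d\,u(u-u_*)}\beta .\nonumber
\end{gather}
The first three equations in (\ref{weq}) hold identically. In the fourth, the
terms in $\omega^2$ and $\omega$ cancel, and what is left is
\begin{equation}
u''=\tfrac12\,\frac{dQ}{du},\qquad
Q(u)=u_*^4-u^4-4d^2(u-u_*)^2\Big(1+\frac{u^2}{\beta^2}\Big).
\end{equation}
The solution with $u(0)=u_*$ and $u'(0)=0$ obeys $u'^2=Q(u)$. For $d=0$, the
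polynomial $Q$ is positive between the simple zeros $\pm u_*$. For small $d$ it
is still positive between $u_*$ and a simple zero near $-u_*$. The solution is
therefore periodic. We call one period of the potential (\ref{cell}) a cell. At
both ends of a cell,
\[
W=W_*=\omega^2-\frac{u_*^2}2
-\frac{i\omega u_*}{\sin2\theta}\ \mathbf p\cdot\boldsymbol\sigma .
\]
This matrix is independent of $d$, diagonal in the flavor basis, and invertible
for real $\omega$. By Eq.~(\ref{inter}), $S[H^*]=W_*\,S[H]\,W_*^{-1}$ for each
cell, and hence for any sequence of cells. The survival amplitudes of the CP
partners are then equal.

Now place a cell with $d=0$ before a cell with small $d\ne0$. The medium is
asymmetric, because $h_3$ differs at its two ends. In the first cell the flavor
off-diagonal element of $H$ is $-\omega\sin2\theta-iu(x)$, whose phase varies for
every $\omega\ne0$. The diagonal elements there are $\pm\omega\cos2\theta$, and
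are unequal. We have proved the following.

\medskip\noindent
{\it There are asymmetric two flavor media, with non-maximal mixing and a CPV
phase that varies along the path, whose oscillation probabilities coincide with
those of their CP partners at every energy.}

\section{The cross terms and the Pancharatnam phase}
\label{sec5}

Let us return to case (A) and compare it with the adiabatic picture. In the
basis of Sec.~\ref{sec2}, the axis of the Hamiltonian is
$(\sin\chi,0,\cos\chi)$ and moves on a fixed great circle. The real eigenvectors
$\ket{\chi,+}=(\cos\frac\chi2,\sin\frac\chi2)^T$ and
$\ket{\chi,-}=(-\sin\frac\chi2,\cos\frac\chi2)^T$ are automatically parallel
transported. Let $\chi_0$ and $\chi_L$ be the angles at the source and at the
detector.

Following Ref.~\cite{mehta2}, the cross term of the adiabatic survival
probability is $2r\cos(\varphi_P+\mathcal D_--\mathcal D_+)$. Here
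$\mathcal D_\pm$ are the dynamical phases, and the Pancharatnam phase
$\varphi_P$ is defined by
\[
re^{i\varphi_P}=\scx{\nu_\alpha}{\chi_0,-}\scx{\chi_L,-}{\nu_\alpha}
\scx{\nu_\alpha}{\chi_L,+}\scx{\chi_0,+}{\nu_\alpha}.
\]
With $q(\chi)=p_1\cos\chi-p_3\sin\chi$, one has
$\scx{\chi,+}{\nu_\alpha}\scx{\nu_\alpha}{\chi,-}=(q(\chi)-ip_2)/2$. Hence
$re^{i\varphi_P}=\frac14\,(q(\chi_0)-ip_2)(q(\chi_L)+ip_2)$. Its imaginary part
is
\begin{equation}
r\sin\varphi_P=\tfrac12\,p_2\,\sin\frac{\chi_L-\chi_0}2\;
(p_1\sin\bar\chi+p_3\cos\bar\chi),\qquad
\bar\chi=\frac{\chi_0+\chi_L}2 .
\label{panch}
\end{equation}
CP reverses $p_2$ and hence $\varphi_P$, so the adiabatic asymmetry is
$4r\sin\varphi_P\,\sin(\mathcal D_+-\mathcal D_-)$. The three factors of
Eq.~(\ref{panch}) correspond to those of the exact formula (\ref{factor}).

Two consequences follow. First, for $J\ne0$ the angle $\chi$ is strictly
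monotonic in the density and changes by less than $\pi$. Also, the last factor in
Eq.~(\ref{panch}) tends to $\pm\cos2\theta$ at low energy. Thus, for
$J\cos2\theta\ne0$ and $n(0)\ne n(L)$, {\it the phase differs from $0$ and $\pi$
at all sufficiently low energies, although the NSI couplings are constant}. This
amends the assignment of ordinary matter with NSI in Ref.~\cite{mehta2}. The
relevant CPV phase is that of the full element
\[
H_{ey}=\tfrac12\lambda\,\Delta m^2\sin2\theta+n(x)\,\epsilon_{ey},
\]
which varies with the density. The eigenstates do remain on one great circle,
but for $p_2\ne0$ the flavor state lies off it.

Second, Eq.~(\ref{panch}) depends only on the densities at the two ends, and it
vanishes when they are equal. The exact asymmetry is sensitive to the whole
profile. An asymmetric body placed between a source and a detector in vacuum has
a topological adiabatic phase, and yet it leaves an imprint bounded below by
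Eq.~(\ref{two}).

\section{Conclusion}
\label{concl}

We have replaced the adiabatic criterion for a CP imprint by an exact one. For
two flavors in matter of uniform composition, the imprint is absent over a range
of energies in three cases only: a vanishing invariant $J$, a symmetric profile,
or equal diagonal elements of the Hamiltonian. For $\nu_\mu$ and $\nu_\tau$
survival with three flavors and standard interactions, only the first two cases
occur. Whenever $\kappa>0$, the integrated squared asymmetry is comparable to
$\|n_a\|^2$, so an asymmetry of the profile cannot be hidden by cancellations
between different parts of the path. With varying composition such cancellations
can be exact, as case (C) shows.

Some limits of these results should be kept in mind. The lower bound involves
all energies, for neutrinos and antineutrinos, and its constant is very small for
thick media. It establishes that the effect exists and how it scales, but it is
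not an estimate of experimental sensitivity. The effects of profile asymmetry in
terrestrial beams are known to be small~\cite{ahlo,bitter}. We have also assumed
that the cross terms are not washed out by loss of coherence. The potential in
case (C) is finely tuned, and we do not suggest that it occurs in nature.

For three or more flavors with general NSI, the matrix $V$ need not be real in
any mass basis, and Eq.~(\ref{master}) then does not apply. That case, and the
classification of all two flavor media of varying composition which hide their
CPV phase, remain open.

\end{document}
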